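# Exposing a boundary point by the flow of a vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Fornæss and Wold proved that a locally exposable point of a Stein compact in a complex space can be exposed along a given curve to a given real hypersurface. We give a short proof. Up to two small corrections, the exposing map is the flow of a vector field obtained from $e^{Nw}\partial/\partial w$ by solving one additive Cousin problem. We use neither the splitting lemma for biholomorphic maps nor conformal mapping theory. The same construction gives the version for automorphisms of $\mathbb C^n$.

## 1. Introduction

Let $X$ be a reduced paracompact complex space, with a distance inducing its topology. A *Stein compact* is a compact set $K\subset X$ with a basis of Stein neighbourhoods. A point $\zeta\in K\cap X_{\rm reg}$ is *locally exposable* if there is a $C^2$ strictly plurisubharmonic function $\rho$ near $\zeta$ such that $\rho(\zeta)=0$, $d\rho(\zeta)\ne0$, and $\rho<0$ on $K\setminus\{\zeta\}$ near $\zeta$. Put $n=\dim_\zeta X$.

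**Theorem** (Deng–Fornæss–Wold [3, Theorem 1.1]). *Let $\zeta$ be a locally exposable point of a Stein compact $K\subset X$. Let $H\subset X$ be a closed set, disjoint from $K$, which is a real $C^2$ hypersurface near a point $q\in H\cap X_{\rm reg}$. Let $\gamma:[0,1]\to X_{\rm reg}$ be a smoothly embedded curve from $\zeta$ to $q$ that meets $K\cup H$ only at its endpoints. Let $V$ be an open neighbourhood of $\gamma$, let $V'\subset V$ be an open neighbourhood of $\zeta$ with $K\cap\overline{V'}\subset V$, and let $\epsilon>0$. If $n=1$, assume $(*)$ below.*

*Then there are an open set $U\supset K$ and a biholomorphic map $f:U\to f(U)\subset X$ such that*

- (a) *$f(V'\cap U)\subset V$ and $f(\zeta)=q$;*
- (b) *$\operatorname{dist}(f(z),z)<\epsilon$ for $z\in K\setminus V'$;*
- (c) *$f(K)\cap H=\{q\}$.*

*If $X=\mathbb C^n$, $n\ge2$, and $K$ is polynomially convex, then $f$ can be taken in $\operatorname{Aut}(\mathbb C^n)$.*

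The hypothesis on $H$ covers both closed hypersurfaces and small representatives of germs. The condition for $n=1$ says that $\gamma$ starts on the outer side of $K$:

$(*)$ The points near $\zeta$ where $\rho>0$ lie in the component of $(V\cap X_{\rm reg})\setminus(K\cup H)$ that contains $\gamma((0,1))$.

This is used tacitly in [3], where $\gamma$ is modified to start along the outer normal. We prove that it is automatic for $n\ge2$. The smallness of $V'$, and the restriction $n\geq 2$ for automorphisms, are also tacit in [3]. Section 4 shows that the statement is false if any of these three conventions is dropped.

### Previous proofs

Forstnerič and Wold [8] exposed boundary points of bordered Riemann surfaces by pulling out a thin finger along an arc. Diederich, Fornæss and Wold [4] adapted this to domains in $\mathbb C^n$. The proof of the general theorem in [3] has four main ingredients:

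1. An exposing theorem for the ball, built from Mergelyan's theorem, Riemann maps onto dumbbell domains, and a boundary convergence theorem for these maps.
2. A second map that stretches a short arc along $\gamma$.
3. Two applications of Forstnerič's splitting lemma for biholomorphic maps on Cartan pairs [5, 6], which is proved by a rapidly convergent iteration.
4. For automorphisms, a separate construction using the exposing theorem of [4] and isotopies with polynomially convex images.

The later work on worm domains [2] and on families of exposing maps [12, 14] also rests on versions of the splitting lemma. I know of no earlier proof that avoids it.

### What is new

The proof below uses none of these four ingredients. Take coordinates $(z',w)$ in which the curve is the segment $z'=0$, $0\le w\le1$, and $K$ lies locally in $\operatorname{Re}w\le0$. The flow of $e^{Nw}\partial_w$ is explicit and pulls out the required finger. This field is exponentially small where $\operatorname{Re}w<0$, so an additive Cousin problem makes it global.

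The flow magnifies errors by a factor $e^N$, which can outweigh the smallness of the Cousin correction. The key observation is that the corrected field is nevertheless *exactly conjugate* to $e^{Nw}\partial_w$ near the segment, by a map close to the identity. The conjugacy is given by a flow box and one integral. Since the exposing map is a composition of flows, it is automatically injective, and the Andersén–Lempert theorem applies to it directly.

The construction occupies Section 3. Section 2 provides coordinates along the curve and a Stein neighbourhood of $K$ together with the curve. Both preparations have counterparts in [3], and we prove them here.

## 2. Preparation

### Classical facts

**(F1)** The sheaf $\Theta$ of holomorphic vector fields on a complex space is coherent. Hence its spaces of sections are Fréchet spaces, and Cartan's Theorem B applies to it [10]. Vector fields have local flows, also at singular points [11]. The time-$t$ map is a biholomorphism from its open domain of definition onto an open set. If a sequence of fields tends to $0$, their time-$t$ maps, $|t|\le1$, are eventually defined on any given compact set and tend to the identity uniformly there.

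**(F2)** A Stein space has a smooth strictly plurisubharmonic exhaustion function. A complex space with a $C^2$ strictly plurisubharmonic exhaustion function is Stein [13].

**(F3)** A smooth map from a compact box in $\mathbb R^n$ to a real-analytic manifold can be approximated in $C^1$ by real-analytic maps with the same 2-jets at two given points. (Embed the target in Euclidean space [9], approximate by polynomials, and retract.)

The next two facts are needed only for automorphisms.

**(F4)** If $K\subset\mathbb C^n$ is polynomially convex and a smooth arc meets $K$ only at one endpoint, then their union is polynomially convex [15, Theorem, part C].

**(F5)** For $n\geq2$, the time-$t$ map of a polynomial vector field on $\mathbb C^n$ is, on its domain, a locally uniform limit of automorphisms of $\mathbb C^n$ [1; 7, §1].

### Notation

Write $z=(z',w)\in\mathbb C^{n-1}\times\mathbb C$ and $w=x+iy$. Put $p=(0,1)$, let $I$ be the segment $[0,p]$, and set
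$$
T_r=\{z:\operatorname{dist}(z,I)<r\},\qquad B_R=\{|z+Rp|\le R\}=\{2Rx+|z|^2\le0\}.
$$
We will use the following stability property of the tangent balls $B_R$.

**(S)** *Let $E\subset B_R$ be compact with $0\in E$. Let $g_N$ be holomorphic maps that tend to the identity uniformly near $E$ and have the 1-jet of the identity at $0$. Then $g_N(E)\subset B_{R+1}$ for large $N$.*

Indeed, Cauchy's estimates give $|g_N(z)-z|\le o(1)|z|^2$ on $E$, while $2(R+1)x+|z|^2\le-|z|^2/R$ on $B_R$. The same statement holds for the balls $p+B_R$ at the point $p$.

### Coordinates along the curve

**Lemma 1.** *For some $r>0$, a neighbourhood of the closure of $T=T_r$ can be identified biholomorphically with an open subset of $V\cap X_{\rm reg}$ so that $\zeta=0$, $q=p$, and*
$$
K\cap\overline T\subset B_1,\qquad H\cap T\cap(p+B_5)=\{p\}.\tag{1}
$$

*Proof.* Taking the Levi polynomial of $\rho$ as the last coordinate gives a chart centred at $\zeta$ in which $\rho\ge2x+\kappa|z|^2$ for some $\kappa>0$. After a dilation, $\{\rho\le0\}\subset B_{1/2}$ near $0$.

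Choose a second chart in which $q=p$, the hypersurface $H$ is tangent to $\{x=1\}$ at $p$, and $\gamma$ arrives from the side of $H$ containing the points $tp$, $t<1$. After a dilation about $p$, the ball $p+B_6$ meets $H$ near $p$ only at $p$.

Suppose that $(*)$ holds. Then there is a smoothly embedded arc $\sigma$ in $V\cap X_{\rm reg}$ from $\zeta$ to $q$, meeting $K\cup H$ only at its ends, such that $\sigma(t)=tp$ in the two charts for $t$ near $0$ and $1$ respectively. Extend $tp\mapsto\sigma(t)$ to a smooth map from a thin box around $I$ in $\mathbb R^n$ into $X_{\rm reg}$, equal to the inverse charts near $0$ and $p$. Since $GL_{n-1}(\mathbb C)$ is connected, we can make its $n$ partial derivatives linearly independent over $\mathbb C$ along $I$.

Approximate this map by (F3) and complexify. The resulting holomorphic map is injective on $I$ and has invertible differential there, so it is biholomorphic near $I$. By $C^1$-closeness, the image of $I$ lies in $V$ and meets $K\cup H$ only at its ends. In the two charts, the map differs from the identity by terms of third order. Hence (1) holds near $0$ and $p$, and therefore in a thin tube $T$.

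It remains to prove $(*)$ for $n\ge2$. Let $\Delta=\{|z|<\eta\}\subset V\setminus H$ be a small ball in the first chart. Let $C$ be the component of $\Delta\setminus K$ containing $\gamma(t)$ for small $t>0$. It suffices to show that $C$ meets the connected set $\Delta\setminus B_{1/2}$.

Suppose not. Then $m=2x+|z|^2$ satisfies $m\le-|z|^2$ on $\overline C$. Choose $a\in C$ with $m(a)>-\eta^2$, and a Stein neighbourhood $\Omega'$ of $K$ omitting $a$. Let $b$ maximize $m$ on the compact set $\overline C\setminus\Omega'$. Then $|b|<\eta$ and $b\notin K$, so $b\in C$. Thus, near $b$, the set $\Omega'$ contains the exterior $\{m>m(b)\}$ of a ball with $b$ on its boundary. By Hartogs' theorem, every holomorphic function on $\Omega'$ extends from this side across $b\notin\Omega'$. This contradicts the holomorphic convexity of $\Omega'$. ∎

From now on we use these coordinates and put $c=r^2/8$. By (1), points of $K\cap\partial T$ satisfy $|z|=r$ and $x\le-4c$.

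### A Stein neighbourhood

**Lemma 2.** *The set $K\cup I$ has a Stein open neighbourhood $\Omega$ such that*
$$
\Omega\cap\partial T\subset\{x<-3c\}.\tag{2}
$$

*Proof.* Choose a Stein neighbourhood of $K$ satisfying (2), and on it a smooth strictly plurisubharmonic exhaustion $u$ with $u<0$ on $K$. Choose $\delta\in(0,1)$ with $[0,\delta p]\subset\{u<0\}$. Put
$$
P=T\cap\{x>\delta\},\qquad D=\{u<0\}\cup P,\qquad Q=\{u\le0\}\setminus P.
$$
Then $D$ is an open neighbourhood of $K\cup I$, the set $Q\supset K$ is compact, and $\overline D\subset\overline P\cup Q$. Since $u<0$ on $Q\cap I$, a cutoff gives a smooth function $\tilde u$ on $X$ that equals $u$ near $Q$ and is negative on $I$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ for $x\le-2c$ and $\chi=1$ for $x\ge-c$. On $\overline T$ define
$$
d=|z'|^2+y^2+\max(x-1,0)^3,\qquad \psi_\lambda=\chi(x)e^{\lambda x}d,
$$
and extend $\psi_\lambda$ by zero. The function $\varphi=\tilde u+\psi_\lambda$ is $C^2$ on $D$ and continuous on $\overline D$. For large $\lambda$ it has three properties.

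*It is strictly plurisubharmonic on $D$.* The Levi form of $e^{\lambda x}d$ on a vector $v=(v',v_n)$ is at least
$$
e^{\lambda x}\left(\left|v'+\tfrac\lambda2v_nz'\right|^2+\tfrac12|v_n|^2\right)\ \ge\ \mathrm{const}\cdot\lambda^{-2}e^{\lambda x}|v|^2 .
$$
On $P$ this dominates the Levi form of $\tilde u$. Near $Q$, the function $\tilde u$ is strictly plurisubharmonic, while $\psi_\lambda$ is plurisubharmonic where $x\ge-c$ and tends to $0$ in $C^2$ elsewhere.

*It is negative on $K\cup I$.* We have $\psi_\lambda=0$ on $I$. By (1), $\psi_\lambda\le2|x|e^{-\lambda|x|}\le1/\lambda$ on $K\cap T$.

*It is nonnegative on $\partial D$.* On $\partial D\setminus\overline P$ we have $\tilde u=u=0$. On the compact set $\partial D\cap\overline P$ we have $d>0$ and $x\geq\delta$, so $\psi_\lambda\to\infty$ uniformly there.

Thus $-1/\varphi$ is a strictly plurisubharmonic exhaustion of $\Omega=D\cap\{\varphi<0\}$, and (F2) applies. ∎

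## 3. Proof of the theorem

Fix any Stein neighbourhood $\Omega$ of $K\cup I$ satisfying (2). Fix $s>0$ with
$$
\overline{T_{16s}}\subset\Omega\cap T\cap\{x>-c/2\}.
$$
Throughout, $N$ is large and limits are taken as $N\to\infty$.

### Step 1. The model

Put
$$
E_N=e^{Nw}\partial_w,\qquad t_N=\frac{1-e^{-N}}N .
$$
For $x\le0$ and $0\le t\le t_N$, the flow of $E_N$ is $z\mapsto z+Lp$, where
$$
L=-\frac1N\log\left(1-Nte^{Nw}\right)=\frac1N\sum_{k\ge1}\frac{(Nte^{Nw})^k}{k}.
$$
The series shows that $|L|\le1$, and that $L=1$ when $w=0$ and $t=t_N$. Hence the time-$t_N$ map $F_N$ satisfies
$$
F_N(0)=p,\qquad F_N(B_2)\subset\{|z+2p|\le3\}=p+B_3.\tag{3}
$$
The number $1-Nte^{Nw}$ has positive real part and modulus at most $2$. So $|\operatorname{Im}L|\le\pi/(2N)$ and $\operatorname{Re}L\ge-(\log2)/N$, and $L$ is within $2/N$ of $[0,1]$. Consequently, if $x\le 0$,
$$
\text{the trajectory of }z\text{ stays within }|z|+2/N\text{ of }I\text{ up to time }t_N.\tag{4}
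$$

### Step 2. A global vector field

The sets
$$
\Omega_1=\Omega\cap T,\qquad\Omega_2=\Omega\setminus(T\cap\{x\ge-c\})
$$
are open by (2), and they cover $\Omega$. By Theorem B, the map
$$
\Theta(\Omega_1)\oplus\Theta(\Omega_2)\to\Theta(\Omega_1\cap\Omega_2),\qquad(a,b)\mapsto b-a,
$$
is onto. On $\Omega_1\cap\Omega_2$ we have $x<-c$, so $e^{cN}E_N\to0$ locally uniformly there. By the open mapping theorem, $e^{cN}E_N=b_N-a_N$ with $a_N\to0$ on $\Omega_1$ and $b_N\to0$ on $\Omega_2$. Therefore
$$
W_N=\begin{cases}E_N+e^{-cN}a_N&\text{on }\Omega_1,\\ e^{-cN}b_N&\text{on }\Omega_2\end{cases}
$$
is a holomorphic vector field on $\Omega$. Let $G_N$ be its time-$t_N$ map. The fields $W_N$ tend to $0$ on $\Omega_2\cup(\Omega_1\cap\{x<0\})$. By (1) and (F1),
$$
G_N\to\mathrm{id}\quad\text{locally uniformly on an open set containing }K\setminus\{\zeta\}.\tag{5}
$$

### Step 3. Conjugacy with the model

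*There are injective holomorphic maps $\Psi_N:T_{3s}\to\Omega\cap T$ such that $\Psi_N\to\mathrm{id}$ uniformly and $\Psi_N^*W_N=E_N$.*

On $T_{16s}$ we have
$$
Y_N:=e^{-Nw}W_N=\partial_w+O(e^{-cN/2}).
$$
Let $S_N(z',w)$ be the point reached from $(z',0)$ by the flow of $Y_N$ in complex time $w$, along the segment from $0$ to $w$. This map is defined on $T_{12s}$ and equals $\mathrm{id}+O(e^{-cN/2})$ there. By Cauchy's estimates it is injective on the convex set $T_{8s}$. Since $S_N^*Y_N=\partial_w$, we get
$$
S_N^*W_N=E_N/\mu_N,\qquad \mu_N=e^{N(w-w\circ S_N)}=1+O(Ne^{-cN/2}).
$$

To remove $\mu_N$, define on $T_{4s}$
$$
J_N(z)=N\int_w^{1+4s}e^{N(w-\tau)}\big(\mu_N(z',\tau)-1\big)\,d\tau .
$$
On the straight path of integration, $(z',\tau)\in T_{8s}$ and $\operatorname{Re}\tau\ge\operatorname{Re}w$. Hence $J_N=O(N^2e^{-cN/2})$. Put
$$
\tilde w=w-\frac1N\log(1+J_N),\qquad R_N(z)=(z',\tilde w).
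$$
Then $R_N\to\mathrm{id}$ uniformly on $T_{4s}$, so $R_N$ has a holomorphic inverse on $T_{3s}$, which also tends to the identity. Moreover,
$$
e^{-N\tilde w}=e^{-Nw}+N\int_w^{1+4s}e^{-N\tau}\big(\mu_N(z',\tau)-1\big)\,d\tau .
$$
Differentiating in $w$ gives $e^{-N\tilde w}\partial_w\tilde w=\mu_Ne^{-Nw}$, that is, $(E_N/\mu_N)\tilde w=e^{N\tilde w}$. So $R_N$ carries $E_N/\mu_N$ to $E_N$, and $\Psi_N=S_N\circ R_N^{-1}$ has the stated properties.

### Step 4. Correcting two 1-jets

By Theorem B, there are fields $\xi_1,\dots,\xi_{n+n^2}\in\Theta(\Omega)$ whose 1-jets at $0$ form a basis of the 1-jets of vector fields there. Let $A_\nu$ be the time-one map of $\sum\nu_j\xi_j$, for small $\nu\in\mathbb C^{n+n^2}$. The map $\nu\mapsto j_0^1A_\nu$ has invertible differential $\nu\mapsto\sum\nu_j\,j^1_0\xi_j$ at $\nu=0$.

By the inverse function theorem, there are $\nu_N\to0$ such that $\alpha_N=A_{\nu_N}$ has the same 1-jet at $0$ as $\Psi_N$. In the same way we obtain time-one maps $\beta_N$ with the same 1-jet at $p$ as $\Psi_N$. The maps $\alpha_N^{\pm1}$ and $\beta_N^{\pm1}$ tend to the identity uniformly on compact subsets of $\Omega$.

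### Step 5. The exposing map

Set
$$
f_N=\beta_N^{-1}\circ G_N\circ\alpha_N .
$$
As a composition of flow maps, $f_N$ is a biholomorphism from its open domain of definition onto an open subset of $X$. By (5), it is eventually defined on each compact subset of $K\setminus\{\zeta\}$ and tends to the identity uniformly there. This gives (b).

Now consider $K_0=K\cap\{z\in T:|z|\le s\}\subset B_1$. The maps
$$
g_N=\Psi_N^{-1}\circ\alpha_N,\qquad h_N=\beta_N^{-1}\circ\Psi_N
$$
tend to the identity near $\overline{T_{2s}}$. They have the 1-jet of the identity at $0$ and at $p$, respectively. By (S), $g_N(K_0)\subset B_2$. By (4), the $E_N$-trajectories starting in $g_N(K_0)$ stay in $T_{2s}$ up to time $t_N$. Step 3 therefore shows that $f_N$ is defined on $K_0$, and that
$$
f_N=h_N\circ F_N\circ g_N\quad\text{on }K_0 .
$$
Use (3), and then apply (S) to $h_N$ on $\overline{T_{2s}}\cap(p+B_3)$. We obtain
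$$
f_N(\zeta)=q,\qquad f_N(K_0)\subset T\cap(p+B_4).\tag{6}
$$
In particular, $f_N(K_0)\subset V$, and $f_N(K_0)\cap H=\{q\}$ by (1).

On the compact set $K_1=\overline{K\setminus K_0}$ we have $f_N\to\mathrm{id}$. Hence $f_N(K_1)\cap H=\emptyset$ and $f_N(K_1\cap\overline{V'})\subset V$ for large $N$.

Thus, for large $N$, the map $f=f_N$ is defined on an open set $U\supset K$, satisfies (b) and (c), and maps $K\cap\overline{V'}$ into $V$. Remove from $U$ the relatively closed set $\{z\in U\cap\overline{V'}:f(z)\notin V\}$, which misses $K$. Then (a) holds as well.

### Step 6. Automorphisms

Let $X=\mathbb C^n$, $n\ge2$, and let $K$ be polynomially convex. By (F4), the union of $K$ and the arc $I$ is polynomially convex. We may therefore take $\Omega$ above to be an open polynomial polyhedron.

By the Oka–Weil theorem, every holomorphic vector field on $\Omega$ is a locally uniform limit of polynomial fields. The map $f$ is a composition of three flow maps of such fields. By (F5) and the continuous dependence of flows on the field, $f$ is a locally uniform limit on $U$ of automorphisms $\Phi_k$. Composing with affine maps that tend to the identity, we may assume that $\Phi_k$ and $f$ have the same 1-jet at $\zeta$.

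Apply (S) to $\Phi_k\circ f^{-1}$ near $q$, in the coordinates of Lemma 1. By (6), for large $k$ the map $\Phi_k$ sends a fixed relatively open neighbourhood of $\zeta$ in $K$ into $T\cap(p+B_5)$. This set meets $H$ only at $q$. The image under $f$ of the rest of $K$ is compact and disjoint from $H$. So (c) holds for $\Phi_k$ when $k$ is large.

Condition (b) and the inclusion $\Phi_k(K\cap\overline{V'})\subset V$ follow from uniform convergence on $K$. Shrinking $U$ as in Step 5 gives (a). ∎

## 4. The conventions in the statement cannot be dropped

This section is not used in the proof. The restriction $n\ge2$ for automorphisms is needed because automorphisms of $\mathbb C$ are affine.

**Condition $(*)$ for $n=1$.** Let $K\subset\mathbb C$ be the boundary of the square $[-1,1]^2$, let $\zeta=1+i$, and let $H=\{|z|=1/2\}$. Let $\gamma$ be the radial segment from $\zeta$ to the nearest point $q\in H$. Take $V$ convex with $-q\notin V$, and take $\epsilon<1/2$.

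If $f$ satisfies (a) and (b), the linear homotopy from the identity to $f$ on $K$ avoids $-q$. So the Jordan curve $f(K)$ winds once positively around $-q$. Since $f$ is conformal, the interior angle of this curve at $q$ is $\pi/2$. By (c), the connected set $H\setminus\{q\}$ lies inside $f(K)$. This is impossible, because $H$ is smooth at $q$.

**Smallness of $V'$.** Let $K\subset\mathbb C^n$ be a closed ball, let $V_0$ be a bounded open neighbourhood of $\gamma$, and let $\Sigma$ be a small sphere in $V_0\cap\operatorname{int}K$. Take $V'=V=V_0\setminus\Sigma$, and suppose that maps $f$ satisfying (a) and (b) exist as $\epsilon\to0$.

These maps are uniformly bounded on $K$ and tend to the identity on $\Sigma$. By the maximum principle and Vitali's theorem, they tend to the identity in $\operatorname{int}K$. So every point of $\Sigma$ eventually has a preimage in $V_0\cap K$, and by (a) this preimage lies in $\Sigma$. It follows that $f(\Sigma)=\Sigma$, so $f$ restricts to an automorphism of the ball bounded by $\Sigma$. Thus the maps $f$ are linear fractional and tend to the identity, which contradicts $f(\zeta)=q$.
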